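\documentclass[5p,sort&compress]{elsarticle}
\usepackage{amsmath}
\journal{Physics Letters B}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\as}{\alpha_{\mathrm{s}}}
\newcommand{\Pb}{\mathrm{b}}
\newcommand{\Pg}{\mathrm{g}}
\newcommand{\ttbar}{\mathrm{t}\bar{\mathrm{t}}}
\newcommand{\bbbar}{\Pb\bar{\Pb}}
\newcommand{\ttbb}{\ttbar\bbbar}
\newcommand{\Mb}{m_{\Pb}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\TT}[2]{\langle\mathbf{T}_{#1}\!\cdot\!\mathbf{T}_{#2}\rangle}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{NLO+NLL matching for $\ttbb$ production with double
$\Pg\to\bbbar$ splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Events in which light jets acquire b-quarks through $\Pg\to\bbbar$
splittings form a sizeable part of the $\ttbar+2\,\Pb$-jet background to
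$\ttbar\mathrm{H}$ production. They are absent from next-to-leading order
(NLO) $\ttbb$ calculations and have so far been described by parton showers
with leading-logarithmic and leading-colour accuracy. In this letter we resum
them analytically at next-to-leading logarithmic (NLL) accuracy, with full
colour and jet-radius dependence, and match the result to NLO predictions with
massive b-quarks. The matched cross section contains all relative corrections
$\as^n\ln^k(Q/\Mb)$ with $k\ge 2n-3$, including every leading-power mass
logarithm at NNLO. Its relative error remains of order $\as^2$ when
$\as\ln^2(Q/\Mb)\sim1$.
\end{abstract}

\maketitle
\sloppy

Measurements of $\ttbar\mathrm{H}$ production in the $\mathrm{H}\to\bbbar$
channel depend on an accurate description of top-quark pairs accompanied by
b-jets. The same background enters studies of Higgs-boson pairs and of four top
quarks. In such analyses a jet counts as a b-jet as soon as it contains one
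b-hadron. A gluon or light-quark jet is therefore tagged whenever a gluon
anywhere in its cascade turns into a $\bbbar$ pair. The probability for this
to happen is perturbatively calculable thanks to the b-quark mass, but it
involves terms $\as^nL^{2n-1}$, where $L=\ln(Q/\Mb)$ and $Q$ is the hard
scale. We call these terms leading logarithms (LL), and the terms
$\as^nL^{2n-2}$ next-to-leading logarithms (NLL).

The first NLO calculations of $\ttbb$ production used massless
b-quarks~\cite{NLO}. Cascioli et al.~\cite{Cascioli} included the mass and
matched the calculation to a parton shower. They found that the shower raises
the cross section by almost 30\% for $m_{\Pb\Pb}>100$~GeV, and traced this
effect to events with two $\Pg\to\bbbar$ splittings. Later work provided
independent simulations~\cite{Jezo}, NLO corrections to
$\ttbb j$~\cite{Buccioni}, and a combination with $\ttbar+$jets merging in a
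variable-flavour scheme~\cite{Ferencz}. In these simulations the second
$\bbbar$ pair is left to the shower, and the formal accuracy of the mass
logarithms stated in~\cite{Ferencz} is leading logarithmic at leading colour.
Logarithmically accurate showers with massive quarks have recently been
constructed for final-state radiation~\cite{PanScales}. Their multiplicity
tests address the terms $\as^nL^{2n-1}$, which are LL in the present problem.

On the analytic side, the mean number of heavy-quark pairs in a gluon jet or an
$\mathrm{e^+e^-}$ event is known to NLL~\cite{MN,Seymour}, and massive jet
functions are known at one loop~\cite{Dai}. Soft quark pairs that change the
flavour of a jet~\cite{BSZ} have been computed at
$O(\as^2)$~\cite{Larkoski,Generet}. In this way Ref.~\cite{Generet} obtained
the NNLO mass logarithms for jets with an odd number of b-quarks, leaving the
experimental definition to future work. Mass logarithms have also been resummed
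for winner-take-all flavour~\cite{WTA}. The numerical differences between
flavour definitions are dominated by jets with a $\bbbar$ pair~\cite{Gauld},
which are the jets produced by double splittings.

In this letter we derive an NLO+NLL formula for $\ttbar+2\,\Pb$-jet production
with the b-jet definition of~\cite{Cascioli}. Its accuracy is best expressed
through the counting
\begin{equation}
\as\sim\eps^2,\qquad L\sim1/\eps .
\label{eq:count}
\end{equation}
Double splittings are then of relative order $\eps^2$, the same as the NLO
correction, and an LL description leaves an error of order $\eps^3$. We
determine all terms of order $\eps^2$ and $\eps^3$. What remains is of order
$\eps^4\sim\as^2$, like an ordinary NNLO correction. The known multiplicities
are not sufficient for this purpose. One needs the probability of finding at
least one b-quark, which obeys a nonlinear equation, as well as its dependence
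on the colour flow of the event and its correlation between the two jets. All
results are analytic, and no simulation is presented.

We treat top quarks as stable and cluster all other partons with the
anti-$k_\rT$ algorithm~\cite{antikt} at fixed radius $R$. A jet is tagged if it
contains a b-quark or antiquark. The observable $\cO$ is a function of the top
momenta and of the momenta and tags of the jets that pass transverse-momentum
and rapidity cuts. It vanishes unless two or more of these jets are tagged. The
top mass, the jet threshold and all other scales in $\cO$ are counted as being
of order $Q$. We use the pole mass $\Mb$, the two-loop five-flavour (5F)
coupling, and NLO 5F parton distributions (PDFs) with a perturbatively generated
b-density. We also set $n_f=n_l+1=5$, $T_R=1/2$ and
\begin{equation}
a=\frac{\as}{\pi},\qquad \kappa=\frac23T_R,\qquad Q_0=\Mb\,e^{5/6}.
\end{equation}

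Our main result is
\begin{align}
\langle\cO\rangle={}&\langle\cO\rangle_{\mathrm{dir}}
+{\sum}'\!\int\!\rd\Phi_B\,\cB_{\ttbar kl}\,
\bigl(P_kP_l+S_{kl}\bigr)\,\cO_{kl}\nn\\
&+\sum_{k=\Pg,q,\bar q}\int\!\rd\hat\cR_{\ttbb k}\,
h_k\,\bigl(\cO_k-\cO\bigr)\nn\\
&+\int\!\rd\hat\cR_{\ttbar\Pb\bbbar}\,\cO\;+\;O(\as^6),
\label{eq:master}
\end{align}
where the error estimate holds at fixed $\as L^2$ as well as at fixed $L$. A
subscript on $\cO$ means that the jet containing that parton is counted as
tagged. The first term is the massive four-flavour (4F) NLO calculation
of~\cite{Cascioli}, evaluated with the 5F coupling and PDFs and with the usual
compensation~\cite{FONLL},
\begin{align}
\langle\cO\rangle_{\mathrm{dir}}={}&
\langle\cO\rangle^{\mathrm{4F}}_{\mathrm{NLO}}
-\kappa a\sum\int\!\rd\Phi_B\,\cB^{\mathrm{4F}}_{\ttbb}\,\cO\nn\\
&\times\Bigl(4\ln\frac{\mu_{\mathrm R}}{\Mb}
-n_\Pg\ln\frac{\mu_{\mathrm F}}{\Mb}\Bigr).
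\label{eq:dir}
\end{align}
Here $n_\Pg$ is the number of incoming gluons in the partonic channel.

The other terms of \eqref{eq:master} start at order $\as^6$ and require only
tree matrix elements with massless b-quarks. These are denoted by $\cB$ for
$2\to4$ and by $\cR$ for $2\to5$ processes, and include PDFs, flux and
symmetry factors. The primed sum runs over all 5F channels $ij\to\ttbar kl$
except $\Pg\Pg,q\bar q\to\ttbb$, where $q$ is a light quark. In the second
line the incoming partons are light, and the third line stands for
$\Pb\Pg\to\ttbar\Pb\bbbar$ and its charge conjugate. For a weight $X$, the
subtracted real-emission integrals are
\begin{align}
\int\!\rd\hat\cR\,X={}&\lim_{\delta\to0}\biggl[
\int_{\overline{\mathrm{MS}}}\!\rd\Phi_R\,\cR\,X\,\theta_\delta\nn\\
&+\kappa a\Bigl(\ln\frac{\delta}{R}-\frac{13}{12}\Bigr)
\sum_\Pg\!\int\!\rd\Phi_B\,\cB\,X_\Pg\biggr].
\label{eq:Rhat}
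\end{align}
The function $\theta_\delta$ requires $\Delta R>\delta$ for each outgoing
$\bbbar$ pair, and initial-state collinear poles are removed by the
$\overline{\mathrm{MS}}$ counterterms. The sum runs over the outgoing Born
gluons whose splitting into $\bbbar$ yields the process $\cR$, and $X_\Pg$ is
the weight in that collinear limit.

The factors $P_k$ are $P_\Pb=P_{\bar\Pb}=1$ and, for light partons,
\begin{align}
P_k&=h_k+\kappa\eta^2w_k\,(c-1),\label{eq:P}\\
h_\Pg&=\kappa\eta\,(s+\eta\,G),\quad
h_q=\kappa\eta\,\bigl[r(s-x)+\eta\,F\bigr].\label{eq:h}
\end{align}
Here $s=\sinh x$, $c=\cosh x$, $r=C_F/C_A$, and
\begin{equation}
\eta=\sqrt{\frac{a}{2C_A}},\quad x=\sqrt{2C_Aa}\;t,\quad
t=\ln\frac{p_{\rT,k}R}{Q_0},
\label{eq:x}
\end{equation}
with $a$ taken at the scale $p_{\rT,k}R$. Thus $\eta\sim\eps$ and $x\sim1$.
The NLL functions read
\begin{align}
G={}&\frac\beta4\,(x^2c+3xs)-\frac{\lambda-\nu}{2}\,xs
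-(\beta+\nu)(c-1)\nn\\
&-\frac\kappa3\,(\cosh2x-c),\label{eq:G}\\
F={}&r\Bigl[G+\frac{\nu-\beta}{2}\,x^2+\frac\kappa2\,s^2
+(\lambda-\nu)(c-1)\Bigr]\nn\\
&-\frac{\kappa r^2}{2}\,(s-x)^2-\frac32C_F\,(c-1),\label{eq:F}
\end{align}
where
\begin{equation}
\beta=\tfrac{11}{6}C_A-\kappa n_f,\;\;
\lambda=\tfrac{11}{6}C_A+\kappa n_l,\;\;
\nu=2\kappa n_lr .
\end{equation}
The coefficients $w_k$ and $S_{kl}$ depend on the colour flow of the Born
process and are given in \eqref{eq:w} and \eqref{eq:S}. We set $S_{kl}=0$ if
$k$ or $l$ is a b-quark.

\begin{table*}[t]
\begin{center}
\begin{tabular}{l@{\hspace{10mm}}l@{\hspace{10mm}}l}
cluster & size & weight\\ \hline
one soft and collinear gluon & $\as L^2$ & $1$\\
hard-collinear splitting, including $\Pg\to\bbbar$ & $\as L$ & $\eps$\\
soft non-collinear gluon, running coupling, Coulomb phase & $\as L$ & $\eps$\\
non-logarithmic correction at the scale $Q$ or $\Mb$ & $\as$ & $\eps^2$\\
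two partons, soft and collinear & $\as^2L^2$ & $\eps^2$\\
two partons, only soft or only collinear & $\as^2L$ & $\eps^3$\\
all other clusters & $\as^2,\ \as^3L^2,\ \dots$ & $\eps^4$ or smaller\\ \hline
\end{tabular}
\end{center}
\caption{Weights of real or virtual clusters in the counting
\eqref{eq:count}. An emission is non-collinear if its angle is comparable to
$R$, to an angle of the hard process, or to that of an earlier branching.}
\label{tab:count}
\end{table*}

In the following we derive these formulae. As in other analytic resummations,
we take as input the factorisation of QCD amplitudes in soft and
quasi-collinear limits~\cite{CG,CDT}, the cancellation of unobserved emissions
against virtual corrections, and the factorisation of initial-state mass
logarithms into the PDFs~\cite{Collins}. We organise the logarithms as was done
for subjet multiplicities in~\cite{Medves}, and for the moment we drop powers of
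$\Mb/Q$. In any logarithmic region the emissions fall into strongly ordered
clusters, each consisting of partons with comparable energies and angles. A
cluster has one overall energy and one overall angle, and so it yields at most
two logarithms. The resulting weights are listed in Table~\ref{tab:count}. The
weight of a region is the product of the weights of its clusters.

Radiation far below the scale $Q$ does not change the momenta of the top quarks
and jets. Its logarithms cancel, or are absorbed into $\as$ and the PDFs, unless
it puts a b-quark into a jet that had none. A jet initiated by a b-quark keeps
its tag, since a single soft quark produces no logarithm. Hence $P_\Pb=1$. An
incoming b-quark, or a tag generated by radiation, costs at least one power of
$\eps$. The hard process has weight $1$ at LO, $\eps^2$ at NLO and $\eps^4$ at
NNLO, so only the first two orders are needed.

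Consider first an LO hard process. If exactly one of $k,l$ is a b-quark, flavour
conservation requires an incoming b-quark, and the tagging probability of the
other jet is needed through $\eps^2$. If both are light, we need the joint
probability through $\eps^3$. Suppose that the two tags come from different
pairs, which already costs $\eps^2$. The collinear cascade of a parton depends
only on its own colour charge, and spin correlations drop out in the azimuthal
integration. The two cascades are therefore independent. A single wide-angle
gluon cancels against its virtual counterpart unless it is the ancestor of one
of the pairs, in which case it corrects the probability of that jet alone. A
correlation requires two wide-angle gluons and has weight $\eps^4$. Coulomb
phases cancel unless there is also a wide-angle emission~\cite{SLL}, and they
too enter at $\eps^4$ or beyond. This gives the product $P_kP_l$. Suppose
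instead that one pair supplies both tags. Its two quarks are then far apart, and
a logarithm arises only if both are soft. This cluster, $S_{kl}$, has weight
$\eps^3$. It receives no double-logarithmic corrections, because a wide-angle
pair does not resolve collinear radiation.

An NLO hard process leaves room for one more power of $\eps$. Without an
incoming b-quark or a radiative tag, it is the NLO correction to $\ttbb$
production with two separate b-jets. With an incoming b-quark, both tags must
come from the hard process, which selects $\Pb\Pg\to\ttbar\Pb\bbbar$. With a
radiative tag, the incoming partons are light and the hard process must provide
a b-jet and a light jet. This selects $\ttbb k$, where tagging the jet of $k$
changes the observable by $\cO_k-\cO$, and the LL probability suffices. The
weights in the last two cases vanish unless two jets are resolved, and
$\cO_k-\cO$ also vanishes if $k$ is unresolved or shares a jet with a b-quark.
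The only singularities are thus those of a b-quark collinear to the beam and of
a collinear $\bbbar$ pair, as anticipated in \eqref{eq:Rhat}. The terms of
\eqref{eq:master} therefore exhaust all regions through $\eps^3$, and it
remains to compute their coefficients.

We begin with the collinear cascade. Two nearby partons with charges
$\mathbf T_{1,2}$ radiate a soft gluon with a density proportional to
$(\mathbf T_1\vec\theta_1/\theta_1^2+\mathbf T_2\vec\theta_2/\theta_2^2)^2$,
where $\vec\theta_i$ is the angular distance of the gluon from parton $i$. The
average of $\vec\theta_1\cdot\vec\theta_2/\theta_2^2$ over the azimuth around
parton~1 equals one for $\theta_1>\theta_{12}$ and zero otherwise. The deviation
from angular ordering thus integrates to zero. The probability that the gluon
produces a pair is constant over the region $\theta_1\sim\theta_{12}$, up to a
relative $O(\eps)$. Soft gluons at the angle of an earlier branching
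consequently give no NLL correction, and we can use coherent
branching~\cite{DKMT,CDFW}.

Let $h_i(t)$ be the probability that a parton $i$ of energy $E$, branching at
angles below $\theta$, produces at least one b-quark, with
$t=\ln(E\theta/Q_0)$. After a branching the cascade is free of b-quarks only if
both sub-cascades are. With $\bar z=1-z$ and $\bar h=1-h$, this gives
\begin{align}
\frac{\rd h_i}{\rd t}={}&\sum_{i\to jk}\int_0^1\!\rd z\,a\,P_{i\to jk}(z)\nn\\
&\times\bigl[\bar h_i(t)-\bar h_j(t+\ln z)\,\bar h_k(t+\ln\bar z)\bigr].
\label{eq:branch}
\end{align}
The coupling is taken at the transverse momentum of the branching, $h_\Pb=1$,
and $h_{\Pg,q}=0$ for $t\le0$. The kernels are
\begin{gather}
P_{\Pg\to\Pg\Pg}=C_A\Bigl(\frac z{\bar z}+\frac{\bar z}z+z\bar z\Bigr),\quad
P_{q\to\Pg q}=C_F\frac{1+\bar z^2}{z},\nn\\
P_{\Pg\to q\bar q}=P_{\Pg\to\bbbar}=T_R(z^2+\bar z^2).
\end{gather}
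Since $h\sim\eps$ and $h'\sim\eps^2$, terms of order $ah'$ and $ah^2$ are
$O(\eps^4)$ and change $h$ only at order $\eps^3$. Away from the soft poles we
can therefore linearise \eqref{eq:branch} and neglect the shifts of the
arguments. In the linear $\Pg\to\Pg\Pg$ term, the symmetry
$z\leftrightarrow\bar z$ allows us to write the bracket as
$2[h_\Pg(t+\ln z)-zh_\Pg(t)]$. The integrals over $z$ of
$2\bar zP_{\Pg\to\Pg\Pg}-2C_A/z$, of $P_{q\to\Pg q}-2C_F/z$ and of
$P_{\Pg\to q\bar q}$ are $-11C_A/6$, $-3C_F/2$ and $\kappa$. We obtain
\begin{align}
h_\Pg'&=(1-h_\Pg)(2C_AI+\kappa a)-a\lambda h_\Pg+2a\kappa n_lh_q,\nn\\
h_q'&=(1-h_q)\,2C_FI-\tfrac32aC_Fh_\Pg,
\label{eq:ode}
\end{align}
where $I(t)=\int_0^t\rd\tau\,a(\tau)h_\Pg(\tau)$ and $a'=-\beta a^2$.

According to \eqref{eq:ode}, a gluon converts directly into a pair with
probability $\kappa at$ at first order. Two regions of weight $\eps^2$ add a
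constant to this logarithm: the mass threshold, and the region where the opening
angle of the pair reaches its upper limit. The constant is not the same for the
radiated gluons and for the gluon that initiates the jet.

For a radiated gluon, the upper limit is its own emission angle, and the two
quarks form a soft and collinear cluster. Such a cluster sees two lightlike
sources, namely the emitter, with Casimir $C$, and the rest of the event, with
the opposite charge. Their eikonal current $J$ is conserved, and
$-J^2=4C/m_\rT^2$, where $m_\rT^2=q_\rT^2+q^2$ refers to the pair momentum $q$
and to the axis of the sources. Integrating over the decay of the virtual gluon
gives the number of pairs per unit rapidity,
\begin{align}
\frac{\rd n}{\rd y\,\rd\ln m_\rT}
&=C\kappa a^2\!\int_{4\Mb^2}^{m_\rT^2}\!\frac{\rd q^2}{q^2}
\Bigl(1+\frac{2\Mb^2}{q^2}\Bigr)\sqrt{1-\frac{4\Mb^2}{q^2}}\nn\\
&=C\kappa a^2\Bigl(\ln\frac{1+v}{1-v}-2v+\frac{v^3}{3}\Bigr),
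\label{eq:bulk}
\end{align}
with $v^2=1-4\Mb^2/m_\rT^2$. For $m_\rT\gg\Mb$ this is the gluon density $2Ca$
times $\kappa a\ln(m_\rT/Q_0)$. Both regions are thus included, for every
radiated gluon, by our choice of $Q_0$, which is the effective threshold
of~\cite{Seymour}. At the edges of the soft-collinear phase space, these regions
give single logarithms of order $\as^2L$, which are beyond NLL in $P_k$.

For the initial gluon, we separate the pairs with $\Delta R<\delta$, where
$\Mb/p_\rT\ll\delta\ll R$. The quasi-collinear splitting
probability~\cite{CDT} is
\begin{equation}
\frac{aT_R}{2}\,\frac{\rd z\,\rd k_\rT^2}{k_\rT^2+\Mb^2}
\Bigl(z^2+\bar z^2+\frac{2z\bar z\,\Mb^2}{k_\rT^2+\Mb^2}\Bigr),
\end{equation}
with $k_\rT=z\bar z\,p_\rT\Delta R$. Using
$\int_0^1\rd z\,(z^2+\bar z^2)\ln(z\bar z)=-13/9$, its integral over the small
cone is
\begin{align}
&aT_R\int_0^1\!\rd z\Bigl[(z^2+\bar z^2)
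\ln\frac{z\bar z\,p_\rT\delta}{\Mb}+z\bar z\Bigr]\nn\\
&=\kappa a\Bigl(\ln\frac{p_\rT\delta}{\Mb}-\frac{23}{12}\Bigr)
=\kappa a\Bigl(t+\ln\frac\delta R-\frac{13}{12}\Bigr).
\label{eq:cone}
\end{align}
The term $\kappa at$ is contained in $h_\Pg$, and the rest is the second line of
\eqref{eq:Rhat}. Pairs with $\Delta R>\delta$ belong to the NLO hard process.
Their integral behaves as $-\kappa a\ln\delta$ times the Born term, so the limit
in \eqref{eq:Rhat} exists, and no expansion in $R$ is involved.

To solve \eqref{eq:ode}, we first define $\eta$ and $x$ in terms of $a_0=a(0)$,
so that $a(t)=a_0[1-\beta\eta x+O(\eta^2)]$. We insert
$h_\Pg=\kappa\eta(G_0+\eta G_1)$ and $h_q=\kappa\eta(F_0+\eta F_1)$, where all
four functions vanish at $x=0$. With primes now denoting $x$-derivatives, the
leading order is $G_0'=1+\int_0^xG_0$ and $F_0'=r\int_0^xG_0$. Hence $G_0=s$ and
$F_0=r(s-x)$. The next order reads
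\begin{align}
G_1'&=H-\beta x-\kappa sc-\lambda s+\nu(s-x),\nn\\
F_1'&=rH-\kappa r^2(s-x)(c-1)-\tfrac32C_Fs,
\label{eq:first}
\end{align}
with $H=\int_0^xG_1-\beta(xc-s)$. The first line implies $G_1'(0)=0$ and
\begin{equation}
G_1''-G_1=-\beta xs-(\beta+\nu)-\kappa\cosh2x-(\lambda-\nu)c .
\end{equation}
For the sources $xs$, $1$, $\cosh2x$ and $c$, the solutions with vanishing value
and slope at the origin are $(x^2c-xs)/4$, $c-1$, $(\cosh2x-c)/3$ and $xs/2$.
This fixes $G_1$. Eliminating $H$ from \eqref{eq:first} and integrating yields
\begin{align}
F_1={}&r\Bigl[G_1+\frac{\beta+\nu}{2}\,x^2+\frac\kappa2\,s^2
+(\lambda-\nu)(c-1)\Bigr]\nn\\
&-\frac{\kappa r^2}{2}(s-x)^2-\frac32C_F(c-1).
\end{align}
Finally we express $a_0$ through $a(t)$, which multiplies both $\eta$ and $x$ by
$1+\beta\eta x/2$. This adds $\beta(xs+x^2c)/2$ to $G_1$ and
$r\beta[(xs+x^2c)/2-x^2]$ to $F_1$. Setting $E\theta=p_\rT R$, we arrive at
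\eqref{eq:h}--\eqref{eq:F}.

We now turn to soft emission at wide angles. Let
$n=(\cosh y,\cos\phi,\sin\phi,\sinh y)$ and $\rd\Omega=\rd y\,\rd\phi/(2\pi)$,
and let $\Delta_k$ be the distance of $n$ from parton $k$ in the $(y,\phi)$
plane. The anti-$k_\rT$ algorithm assigns a soft parton to jet $k$ in the region
$A_k$, which is the disc $\Delta_k<R$ without the points that satisfy both
$\Delta_l<R$ and $\Delta_l/p_{\rT,l}<\Delta_k/p_{\rT,k}$. Soft gluons with
momentum $q_\rT n$ have the density $aW\rd\Omega\,\rd\ln q_\rT$, where
\begin{equation}
W(n)=-\frac12\sum_{i,j}\TT ij\frac{p_i\cdot p_j}{(p_i\cdot n)(p_j\cdot n)} .
\end{equation}
The sum includes all six Born partons, and $\TT ij$ is the colour-correlated
Born matrix element divided by $\cB$. By colour conservation,
$W\to2C_k/\Delta_k^2$ near the jet axis, and this part is contained in
\eqref{eq:ode}. The remainder has the finite integral
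\begin{equation}
w_k=\int\!\rd\Omega\,\Bigl[\theta(n\in A_k)\,W
-\theta(R-\Delta_k)\frac{2C_k}{\Delta_k^2}\Bigr].
\label{eq:w}
\end{equation}
Each of these gluons starts a collinear cascade at a scale of order $q_\rT$ and
tags the jet with probability $h_\Pg$. Their contribution to $P_k$ is
$w_kI=\kappa\eta^2w_k(c-1)+O(\eps^3)$, which establishes \eqref{eq:P}.

For well separated jets, \eqref{eq:w} can be expanded in $R$. Define
$D_j^\pm=E_j\cosh y-p_{z,j}\sinh y\pm p_{\rT,j}\cos(\phi-\phi_j)$, so that
$D_j^-=p_j\cdot n$. In the $(y,\phi)$ plane one has $\nabla^2D_j^-=D_j^+$ and
$(\nabla D_j^-)^2=D_j^+D_j^--m_j^2$. The azimuthal average of a smooth function
$f$ is $f+\Delta_k^2\nabla^2f/4+\dots$, while the first correction to
$p_k\cdot n=p_{\rT,k}\Delta_k^2/2$ averages to zero. It follows that
\begin{align}
w_k={}&-\frac{R^2}{4}\biggl[\sum_{j\ne k}\TT kj
\Bigl(\frac{D_j^+}{D_j^-}-\frac{2m_j^2}{(D_j^-)^2}\Bigr)\nn\\
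&+\sum_{i,j\ne k}\TT ij\frac{p_i\cdot p_j}{D_i^-D_j^-}\biggr]+O(R^4),
\end{align}
with $D_j^\pm$ evaluated on the jet axis. For massless partons, the same angular
integrals occur in jet-mass distributions~\cite{DKMS}.

The last ingredient is the soft pair that tags both jets, a configuration
discussed in~\cite{BSZ,Generet}. For momenta $\Mb\ll q_{1,2}\ll Q$, its emission
multiplies the Born term by $(4\pi\as)^2T_R\sum_{i,j}\TT ij\,\mathcal I_{ij}$,
where~\cite{CG}
\begin{equation}
\mathcal I_{ij}=\frac{(p_iq_1)(p_jq_2)+(p_jq_1)(p_iq_2)-(p_ip_j)(q_1q_2)}
{(q_1q_2)^2\,(p_iq)\,(p_jq)}
\end{equation}
and $q=q_1+q_2$. This expression is the square of a single eikonal current
attached to the quark line, so it also holds for the massive top quarks. We
write $q_1=z\rho\,n_1$ and $q_2=\bar z\rho\,n_2$, for which the phase space is
$z\bar z\rho^3\rd\rho\,\rd z\,\rd\Omega_1\rd\Omega_2/(64\pi^4)$. The factors
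$z\bar z$ cancel, the $\rho$-integral gives $L$, and the $z$-integral is
\begin{equation}
\int_0^1\!\frac{\rho^2\,\rd z}{(p_iq)(p_jq)}
=\frac{\ln(Y_{ij}/Y_{ji})}{Y_{ij}-Y_{ji}},\quad
Y_{ij}=(p_in_1)(p_jn_2).
\end{equation}
For $i=j$ the limit $1/Y_{ii}$ is understood. Adding the two assignments of
$\Pb$ and $\bar\Pb$ to the jets, we find
\begin{align}
S_{kl}&=\frac{T_R}{2}\,a^2L\int_{A_k}\!\!\rd\Omega_1\!\int_{A_l}\!\!\rd\Omega_2
\sum_{i,j}\TT ij\,K_{ij},\label{eq:S}\\
K_{ij}&=\frac{Y_{ij}+Y_{ji}-(p_ip_j)(n_1n_2)}{(n_1n_2)^2}\,
\frac{\ln(Y_{ij}/Y_{ji})}{Y_{ij}-Y_{ji}} .\nn
\end{align}
The integral converges even if the two regions touch. At a small distance $d$
between $n_1$ and $n_2$ one has $K_{ij}=2/(n_1n_2)^2+O(d^{-2})$. The first term
drops out by colour conservation, and $d^{-2}$ is integrable for points on
opposite sides of a boundary. For well separated jets $S_{kl}$ scales as $R^4$,
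but at fixed $R$ it has the same logarithmic order as the NLL terms of $P_kP_l$.

To complete the derivation we restore the powers of $\Mb/Q$. The LO and NLO
terms without incoming b-quarks or radiative tags involve a single pair, whose
quarks lie in different jets. Their sum is the massless limit of \eqref{eq:dir},
and we replace it by the massive expression. All other terms start at order
$\as^6$, so \eqref{eq:master} has the exact mass dependence at NLO. At higher
orders the omitted terms are of the form $(\Mb/Q)^pL^k$ with $p>0$. They remain
bounded as $L$ grows and fall within the stated error. A relative correction
$\as^nL^k$ has weight $\eps^{2n-k}$, and hence \eqref{eq:master} contains all
such terms with $k\ge2n-3$.

Several limits provide checks of the calculation. Through second order,
\eqref{eq:P} gives
\begin{align}
P_\Pg^{(2)}&=\kappa at+\kappa a^2\Bigl[\frac{C_A}{3}\,t^3
+\Bigl(\frac{w_\Pg}{2}-\kappa n_f\Bigr)t^2\Bigr],\nn\\
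P_q^{(2)}&=\kappa a^2\Bigl[\frac{C_F}{3}\,t^3
+\Bigl(\frac{w_q}{2}-\frac34C_F\Bigr)t^2\Bigr].
\label{eq:exp}
\end{align}
A hemisphere in $\mathrm{e^+e^-}\to q\bar q$ at energy $Q$ corresponds to
$w_q=0$ and $t=\ell/2-5/6$, with $\ell=\ln(Q^2/\Mb^2)$. The rate of secondary
pairs is then
\begin{equation}
2P_q^{(2)}=C_FT_R\,a^2\Bigl[\frac{\ell^3}{18}-\frac{19}{36}\,\ell^2
+O(\ell)\Bigr],
\end{equation}
in agreement with the high-energy limit of the exact result~\cite{Hoang}. This
tests the hard-collinear term and the constant in \eqref{eq:bulk}.

The nonlinear term is tested by the limit $C_A=C_F=0$, in which only chains of
quark loops survive. The resummed gluon propagator then gives the conversion
probability $\int_0^t\rd\tau\,\kappa a(\tau)^2/a(t)=[1-a_0/a(t)]/n_f$. This
solves \eqref{eq:ode} exactly, and it would not do so without the factor
$1-h_\Pg$. Conversely, dropping the factors $1-h_i$ and replacing $n_l$ by $n_f$
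turns \eqref{eq:ode} into equations for mean multiplicities. At large $x$ our
solution then yields the quark-to-gluon ratio
$r[1+\eta(C_A+n_f-2rn_f)/3]$, which is the known value~\cite{DKMT}. Lastly, for
a single dipole of Casimir $C$ along the beams, the sum in \eqref{eq:S} equals
$4C(1-\cos\Delta\phi\,\Delta y/\sinh\Delta y)/(n_1n_2)^2$. Its azimuthal
average tends to $16C/(3d^2)$. With the prefactor $T_Ra^2/4$ of one assignment,
this reproduces the product $2Ca\cdot\kappa a$ of the emission and splitting
rates.

The same ingredients apply to observables that require only one b-jet. Relative
to $\ttbar j$ production, the terms through $\eps^2$ arise from $P_k$, from the
b-density, and from the NLO hard process. The direct term contains their
expansion through relative order $\as^2$, and the higher orders of the b-density
have weight $\eps^3$. The NLO+NLL prediction is therefore
\begin{equation}
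\langle\cO\rangle_{\mathrm{dir}}+\sum_{k=\Pg,q,\bar q}\int\!\rd\Phi_B\,
\cB_{\ttbar k}\,\bigl(P_k-P_k^{(2)}\bigr)\cO_k .
\end{equation}

The size of the NLL terms can be read off from \eqref{eq:exp}. For a narrow
gluon jet, the second-order correction relative to $\kappa at$ is
$at\,(t-5/3)$. The NLL term thus works against the LL enhancement, and it is the
larger of the two up to $p_\rT R=e^{5/2}\Mb$. For $\Mb=4.75$~GeV and $R=0.4$
this means $p_\rT\approx145$~GeV. The same parameters show the limits of the
approach. Near a jet threshold of 25~GeV, $t$ is close to zero and corrections
in $\Mb/(p_\rT R)$ are not small. The terms added to \eqref{eq:dir} are then no
larger than the unknown NNLO corrections, and the gain in accuracy sets in at
higher jet momenta. Logarithms of $R$, or of ratios of hard scales, are not
resummed, and a momentum cut on the tagged b-hadron well above $\Mb$ would
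require a modified calculation.

In summary, we have derived an NLO+NLL formula for $\ttbar+2\,\Pb$-jet
production, where a b-jet is any jet with at least one b-quark. It raises the
description of double $\Pg\to\bbbar$ splittings from LL accuracy at leading
colour to NLL accuracy at full colour. For $\as L^2\sim1$ the relative error is
of order $\as^2$, compared with $\as$ at fixed NLO and $\as^{3/2}$ with an exact
LL resummation. A further reduction would require the NNLO hard cross section.
The formula applies to parton-level jet observables and does not replace an event
generator. Its numerical evaluation, which we have not carried out, needs only
existing NLO $\ttbb$ codes and tree amplitudes. It would provide a
shower-independent reference for the double-splitting component of $\ttbb$
simulations.

\end{document}
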